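# On-shell/off-shell scalar products in every rank: a multiple integral formula and an obstruction to a Slavnov determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler expressed the scalar product of an on-shell and an off-shell Bethe vector in $SU(3)$-invariant models as a multiple integral of a Slavnov-type determinant. We prove such a formula for $\mathfrak{gl}_N$, for every $N$, with the determinant attached to any chosen node of the Dynkin diagram. We then show that for every $N\ge3$ the scalar product is as hard to compute as the permanent. Hence it has no determinant formula unless $\mathrm{VP}=\mathrm{VNP}$. Under the standard hypothesis $\mathrm{VP}\neq\mathrm{VNP}$, this proves a conjecture of Belliard, Pakuliak, Ragoucy and Slavnov.

## 1. Previous results and what is new

For $\mathfrak{gl}_2$, the on-shell/off-shell scalar product is Slavnov's determinant [S].

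For $\mathfrak{gl}_3$, Reshetikhin [R] wrote the general scalar product as a bilinear sum of *highest coefficients* $Z$, which were computed in [W2, B1]. Wheeler [W1] gave two multiple integral formulae for the on-shell/off-shell case. Determinants are known for special pairs of Bethe vectors, such as norms [R] and on-shell/twisted on-shell products [B2].

For $\mathfrak{gl}_N$, Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov obtained the off-shell sum formula, recursions for $Z$, the norm determinant, and the action of the monodromy matrix on Bethe vectors [H1, H2, H3]. I know of no analogue of Wheeler's formulae for $N\ge4$.

The main open question is whether Slavnov's determinant survives in higher rank. It was conjectured in [B1, Conclusion] that neither $Z$ nor the on-shell/off-shell product is a determinant for $N=3$. The question is left open in [W1, H3], and I know of no rigorous result on it.

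This paper proves two theorems.

- **Theorem 1** extends Wheeler's formula to all $N$ and all nodes.
- **Theorem 2** shows that for $N\ge3$ the scalar product is #P-hard, and that it has no determinant formula unless $\mathrm{VP}=\mathrm{VNP}$.

The proof of Theorem 1 develops Wheeler's idea of letting the transfer matrix act in both directions (see also [G]). Liashyk [L] related scalar products to products of transfer matrices for $\mathfrak{gl}_2$ and noted the $\mathfrak{gl}_3$ analogue. The last step in the proof of Theorem 2 is related to Ivanov's encoding of permanents in fermionic amplitudes [I].

## 2. Setting and quoted facts

Put $g(x,y)=1/(x-y)$, $h(x,y)=x-y+1$ and $f=gh$, with $1/f(x,x)=0$. A set as the argument of a function of one or two points means the product over its elements.

A *model* is an $N\times N$ monodromy matrix $T(u)$ satisfying the RTT relation for $R(u,v)=1+g(u,v)P$, together with a vacuum and a dual vacuum on which $T_{ii}(u)$ has eigenvalue $\lambda_i(u)$. Put $r=N-1$ and $\alpha_l=\lambda_l/\lambda_{l+1}$.

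The $\alpha_l$ can be given arbitrary nonzero values at finitely many points, independently for each $l$, with $T(u)$ polynomial. Indeed, take a product of Lax matrices $u\delta_{ij}+E_{ji}$ acting on Verma modules. Then the $\lambda_i$ are arbitrary monic polynomials of a common degree.

A *coloured set* is a tuple $t=(t^1,\dots,t^r)$ of finite subsets of $\mathbb C$, with $t^0=t^N=\emptyset$. Points of different colours may have equal values. For $x$ of colour $l$ write $\alpha(x)=\alpha_l(x)$. Put
$$
\zeta(x,y)=\begin{cases}f(x,y)&\text{if }\operatorname{col}x=\operatorname{col}y,\\ 1/f(x,y)&\text{if }\operatorname{col}x=\operatorname{col}y+1,\\ 1&\text{otherwise.}\end{cases}
$$

Let $\mathbb B(t)$ and $\mathbb C(s)$ be the Bethe vectors and dual Bethe vectors, normalized as in [H1–H3], with $|s^l|=|t^l|=n_l$. We use the following published facts.

**(F1) Eigenvectors** [H3, §3]. The set $s$ is *on-shell* if $\alpha(z)\zeta(s\setminus z,z)=\zeta(z,s\setminus z)$ for all $z\in s$. In that case
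$$
\mathbb C(s)\operatorname{tr}T(u)=\tau(u)\mathbb C(s),\qquad \tau(u)=\sum_{i=1}^N\lambda_i(u)f(u,s^{i-1})f(s^i,u).
$$

**(F2) Action formula** [H3, Lemma 4.1]. A *$u$-move* on a coloured set $W$ adds a copy of $u$ to every colour, and then deletes one point $x^l$ from every colour $l$, possibly the new copy. Call the result $W'$ and put $x^0=x^N=u$. If each point $x$ carries two weights $a(x),d(x)$, define
$$
\omega=\sum_{i=1}^N\ \prod_{l=1}^{i-1}\frac{d(x^l)\,\zeta(x^l,W')}{h(x^l,x^{l-1})}\ \prod_{l=i}^{r}\frac{a(x^l)\,\zeta(W',x^l)}{h(x^{l+1},x^l)}. \tag{1}
$$
Then $\operatorname{tr}T(u)\,\mathbb B(W)=\lambda_N(u)\sum_{u\text{-moves}}\omega\,\mathbb B(W')$, with $(a,d)=(\alpha,1)$.

**(F3) Sum formula** [H1; H3, (5.1)]. There are model-independent rational functions $Z$, with $Z(\emptyset|\emptyset)=1$, such that
$$
\mathbb C(s)\mathbb B(t)=\sum\alpha(s_{\rm I})\alpha(t_{\rm II})\,\zeta(s_{\rm II},s_{\rm I})\zeta(t_{\rm I},t_{\rm II})\,Z(s_{\rm I}|t_{\rm I})Z(t_{\rm II}|s_{\rm II}).
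$$
The sum is over partitions $s=s_{\rm I}\sqcup s_{\rm II}$ and $t=t_{\rm I}\sqcup t_{\rm II}$ with $|s^l_{\rm I}|=|t^l_{\rm I}|$ for all $l$.

**(F4) Residues** [H2, Prop. 3.1]. Let $z\in s$ and $u\in t$ have the same colour, and put $s'=s\setminus z$, $t'=t\setminus u$. Then $Z(s|t)$ has a simple pole at $u=z$, with residue $\zeta(t',z)\zeta(z,s')Z(s'|t')$.

**(F5) Regularity.** The recursion of [H1, Prop. 4.1] expresses $\mathbb B(t)$ through the $T_{ij}$. Its only denominators are values of the $\lambda_i$, differences of points of one colour, and factors $h(x,y)$. The same holds for $\mathbb C(s)$.

For on-shell $s$, multiplying the Bethe equations over $s_{\rm I}$ gives $\alpha(s_{\rm I})\zeta(s_{\rm II},s_{\rm I})=\zeta(s_{\rm I},s_{\rm II})$. So the on-shell/off-shell scalar product is $\mathcal S(s|t;\alpha,1)$, where
$$
\mathcal S(s|t;a,d)=\sum d(t_{\rm I})a(t_{\rm II})\,\zeta(s_{\rm I},s_{\rm II})\zeta(t_{\rm I},t_{\rm II})\,Z(s_{\rm I}|t_{\rm I})Z(t_{\rm II}|s_{\rm II}). \tag{2}
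$$
In particular $\mathcal S(s|t;0,1)=Z(s|t)$.

**(F6) Slavnov's formula** [S; W1, §3.1]. If only one colour occurs, then
$$
\mathcal S(s|t;a,d)=\frac{\det_{i,j}\Big[g(s_j,t_i)\Big(a(t_i)\prod_{k\ne j}(s_k-t_i+1)-d(t_i)\prod_{k\ne j}(s_k-t_i-1)\Big)\Big]}{\prod_{i<j}(s_i-s_j)(t_j-t_i)}.
$$

**(F7) The highest coefficient for $N=3$** [W2; B1, §3.1]. Let
$$
K(y|x)=\frac{h(y,x)}{\prod_{i<j}(y_i-y_j)(x_j-x_i)}\det_{i,j}\frac1{(y_i-x_j)(y_i-x_j+1)}
$$
be Izergin's determinant. With $w=s^2\cup t^1$, in the present normalization,
$$
f(s^2,s^1)f(t^2,t^1)Z(s|t)=(-1)^{n_2}\sum_{I\subset w,\ |I|=n_2}K(s^2-1|I)\,K(t^2|I)\,K(w\setminus I|s^1)\,f(I,w\setminus I).
$$

## 3. Results

Call $(s,t)$ *generic* if no two of its points differ by $0$ or $\pm1$.

### The integral formula

Fix a colour $p$ and put $n=n_p$. List the points of $s\setminus s^p$ in any order as $z_1,\dots,z_M$, and let $k_j$ be the colour of $z_j$. The integration variables are $x_j^l$, for $1\le j\le M$ and $1\le l\le r$.

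**Contours.** Let $Y^l=t^l\cup\{z_i:k_i\ne l\}$ and take $\rho>0$ sufficiently small. The variable $x_j^l$ runs over one positively oriented circle about each $v\in Y^l$, of radius $(jN-|l-\operatorname{col}v|)\rho$. Near these points define locally constant functions
$$
(a_l,d_l)=\begin{cases}(\alpha_l(v),1)&\text{near }v\in t^l,\\ (0,1)&\text{near }z_i\text{ with }k_i>l,\\ (1,0)&\text{near }z_i\text{ with }k_i<l.\end{cases} \tag{3}
$$

**Kernel.** Put $x_j^0=x_j^N=z_j$ and $W_j^0=W_j^N=\emptyset$. For $1\le l\le r$, the symbol $W_j^l$ stands for $t^l$ with the $z_i$ added and the $x_i^l$ removed, for all $i<j$. That is,
$$
f(x,W_j^l)=f(x,t^l)\prod_{i<j}\frac{f(x,z_i)}{f(x,x_i^l)},
$$
and likewise for $f(W_j^l,x)$. Define
$$
\Omega_j=\sum_{i=1}^N\ \prod_{l=1}^{i-1}\frac{d_l(x_j^l)}{x_j^l-x_j^{l-1}}\,\frac{f(x_j^l,W_j^l)}{f(x_j^l,W_j^{l-1})}\ \prod_{l=i}^{r}\frac{a_l(x_j^l)}{x_j^l-x_j^{l+1}}\,\frac{f(W_j^l,x_j^l)}{f(W_j^{l+1},x_j^l)}.
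$$

**Determinant.** For $y\in Y^p$ put
$$
\phi_j(y)=g(s_j^p,y)\Bigg[\frac{a_p(y)}{f(s^{p+1},y)}\prod_{k\ne j}(s^p_k-y+1)-\frac{d_p(y)}{f(y,s^{p-1})}\prod_{k\ne j}(s^p_k-y-1)\Bigg],
$$
$$
D=\prod_{i<j}g(s_i^p,s_j^p)\ \det_{1\le i,j\le n}\Bigg[\sum_{y\in Y^p}y^{\,n-i}\,\phi_j(y)\,\frac{\prod_{k=1}^M(y-x_k^p)}{\prod_{y'\in Y^p\setminus y}(y-y')}\Bigg].
$$

**Theorem 1.** *Let $N\ge2$, let $(s,t)$ be generic, and let $s$ be on-shell. Put $c_j=f(s^{k_j+1},z_j)f(z_j,s^{k_j-1})$. Then, for every colour $p$,*
$$
\mathbb C(s)\mathbb B(t)=\frac1{c_1\cdots c_M}\oint D\ \prod_{j=1}^M\Omega_j\ \prod_{j=1}^M\prod_{l=1}^r\frac{dx_j^l}{2\pi\mathrm i}.
$$

For $N=2$ this is Slavnov's formula. For $N=3$, the choices $p=1,2$ give versions of Wheeler's $2n_2$-fold and $2n_1$-fold integrals, with a determinant of size $n_p$ in place of $n_1+n_2$.

The proof evaluates the integral as a sum of at most $\prod_l(n_l+1)^M$ Slavnov determinants. For fixed $N$ and $M$ this number is polynomial in $n_p$, whereas (F3) has exponentially many terms.

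### The obstruction

Regard $\mathcal S=\mathcal S(s|t;\alpha,1)$ as a rational function of $s$, $t$ and the values of $\alpha$ on $t$, as in [W1]. Every generic input with nonzero values of $\alpha$ occurs in some model with $s$ on-shell.

By a *determinant formula* we mean a sum of products of prefactors and determinants, subject to two conditions:

- the number of terms, the number of factors and the matrix sizes are polynomial in $\sum n_l$;
- each prefactor and matrix entry is computable by polynomially many operations $+,-,\times,\div$.

The formulae of Izergin and Slavnov are of this kind. Any determinant formula gives arithmetic circuits of polynomial size. Valiant's hypothesis $\mathrm{VP}\ne\mathrm{VNP}$ over $\mathbb C$ is equivalent to the statement that the permanent has no such circuits [V].

**Theorem 2.** *Fix $N\ge3$. The following hold both for $\mathcal S$ and for $Z$.*

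1. *Exact evaluation at generic rational arguments is #P-hard under polynomial-time Turing reductions.*
2. *If $\mathrm{VP}\ne\mathrm{VNP}$, there are no arithmetic circuits of polynomial size. In particular there is no determinant formula.*
3. *For $N=3$, circuits of polynomial size exist if and only if $\mathrm{VP}=\mathrm{VNP}$.*

So, with this broad meaning of "determinant formula", the conjecture of [B1] is equivalent to $\mathrm{VP}\neq\mathrm{VNP}$. Any narrower version of the conjecture follows from that hypothesis.

Like [W1] and [B1], Theorem 2 concerns formulae valid for all models and all off-shell vectors. It does not exclude determinants for special states or for a particular chain.

## 4. Proof of Theorem 1

**Lemma 3.** *The function $Z(s|t)$ is regular wherever the points of $s\cup t$ of each colour are distinct and no two points differ by $1$. In the notation of (F4), with the weights held fixed,*
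$$
\lim_{u\to z}(u-z)\,\mathcal S(s|t;a,d)=\big[d(u)\zeta(z,s')-a(u)\zeta(s',z)\big]\ \mathcal S\big(s'|t';\,a\,\zeta(z,\cdot),\,d\,\zeta(\cdot,z)\big). \tag{4}
$$
*This remains valid when points of different colours coincide or tend to one another.*

*Proof.* Fix a configuration as in the first sentence. Choose polynomial models in which the values of $\alpha$ on $s\cup t$ run independently through $\{1,2\}$ and the $\lambda_i$ do not vanish on $s\cup t$. By (F5), each resulting scalar product is regular at this configuration.

The expression (F3) is multi-affine in the values of $\alpha$. The matrix of its monomials in our models is a tensor power of $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ at the configuration, so it is invertible nearby. Hence every coefficient in (F3) is regular. The coefficient of $\alpha(s)$ is $Z(s|t)$.

Now apply (F4) to (2). A term with $z\in s_{\rm I}$ and $u\in t_{\rm I}$ gives the corresponding term for $(s',t')$, multiplied by
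$$
d(u)\,\zeta(z,s')\,\zeta(t'_{\rm I},z)\,\zeta(z,t'_{\rm II}).
$$
A term with $z\in s_{\rm II}$ and $u\in t_{\rm II}$ gives that term multiplied by
$$
-a(u)\,\zeta(s',z)\,\zeta(t'_{\rm I},z)\,\zeta(z,t'_{\rm II}).
$$
The other terms have no pole. This proves (4). The last assertion holds because neither $Z$ nor $\zeta$ has a pole where points of different colours meet. ∎

### Step 1: a sum over sequences of moves

Take generic $u_1,\dots,u_M$ and compute $\mathbb C(s)\operatorname{tr}T(u_M)\cdots\operatorname{tr}T(u_1)\mathbb B(t)$ once by (F1) and once by (F2). With $\beta_j^l=\alpha_l(u_j)$ we get
$$
\mathcal S(s|t;\alpha,1)\prod_{j=1}^M\Bigg[\sum_{i=1}^N f(u_j,s^{i-1})f(s^i,u_j)\prod_{l=i}^r\beta_j^l\Bigg]=\sum\omega_1\cdots\omega_M\ \mathcal S(s|W_{M+1};a,d). \tag{5}
$$
The sum is over sequences $t=W_1\to\dots\to W_{M+1}$ whose $j$-th step is a $u_j$-move. The points of $t$ have weights $(\alpha,1)$, and the copy of $u_j$ of colour $l$ has weights $(\beta_j^l,1)$.

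For each generic choice of the $u_j$, we may prescribe the $\beta_j^l$ freely while keeping the values of $\alpha$ on $s\cup t$. So (5) is an identity of rational functions in which the $\beta_j^l$ are independent variables. Take its residues at $u_1=z_1,\dots,u_M=z_M$, in that order.

On the left, the $j$-th bracket has residue $c_jB_j\prod_{l>k_j}\beta_j^l$, where
$$
B_j=\zeta(z_j,s\setminus z_j)-\beta_j^{k_j}\,\zeta(s\setminus z_j,z_j).
$$

On the right, the $\omega_j$ are regular. By Lemma 3, a sequence contributes only if, for every $j$, the copy of $u_j$ of colour $k_j$ is never deleted. Call such sequences *admissible*. By counting points, they end with $W_{M+1}^l=s^l$ for all $l\ne p$ once $u_j=z_j$.

At the $j$-th application of (4), the earlier applications have multiplied the weights $a$ and $d$ by $\zeta(F,\cdot)$ and $\zeta(\cdot,F)$, where $F=\{z_1,\dots,z_{j-1}\}$. The bracket in (4) is therefore exactly $B_j$. Cancelling the nonzero polynomials $B_j$ gives
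$$
\mathcal S(s|t;\alpha,1)\prod_j\Big(c_j\prod_{l>k_j}\beta_j^l\Big)=\sum_{\rm adm}\omega_1\cdots\omega_M\ \mathcal S\Big(s^p\,\Big|\,W_{M+1}^p;\ \frac{a}{f(s^{p+1},\cdot)},\ \frac{d}{f(\cdot,s^{p-1})}\Big).
$$

A copy of $z_j$ of colour $l\ne k_j$ is either deleted exactly once or survives in $W_{M+1}^p$. In both cases the summand is homogeneous linear in its two weights. Divide by all $\beta_j^l$ with $l>k_j$ and let these tend to infinity. Set $\beta_j^l=0$ for $l<k_j$. The weights become those of (3), and we obtain
$$
c_1\cdots c_M\ \mathcal S(s|t;\alpha,1)=\sum_{\rm adm}\omega_1\cdots\omega_M\ \mathcal S\Big(s^p\,\Big|\,W_{M+1}^p;\ \frac{a_p}{f(s^{p+1},\cdot)},\ \frac{d_p}{f(\cdot,s^{p-1})}\Big). \tag{6}
$$

### Step 2: the determinant

Let $x_j^l$ be the points deleted in an admissible sequence. Then
$$
W_{M+1}^p=Y^p\setminus\{x_1^p,\dots,x_M^p\}=:\{y_1,\dots,y_n\}.
$$
The matrix in $D$ has entries $\sum_k y_k^{n-i}\phi_j(y_k)/\prod_{k'\ne k}(y_k-y_{k'})$. It is a product of a Vandermonde matrix, a diagonal matrix and $(\phi_j(y_k))$. Its determinant is therefore
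$$
\frac{\det\phi_j(y_k)}{\prod_{k<k'}(y_{k'}-y_k)}.
$$
By (F6), $D$ equals the last factor in (6).

### Step 3: the residues of the integral

Integrate the groups $(x_j^l)_l$ in order of increasing $j$. Suppose the earlier groups have been replaced by the points deleted in admissible moves, so that $W_j$ is an actual coloured set. Later groups lie on larger circles, and $D$ is a polynomial. Hence all factors other than $\Omega_j$ are holomorphic inside the contours of the $j$-th group.

Drop the index $j$ and consider the $i$-th term of $\Omega$. First integrate $x^1,\dots,x^{i-1}$, in this order. Once $x^{l-1}$ is fixed, the $l$-th factor, as a function of $x=x^l$, equals
$$
\frac{d_l(x)\,f(x,W^l\cup z)}{h(x,x^{l-1})\,f(x,W'^{\,l-1})},\qquad W'^{\,l-1}=(W^{l-1}\cup z)\setminus x^{l-1}.
$$
Its only poles inside the contour are simple poles at the points of $(W^l\cup z)\cap Y^l$. These are exactly the points that an admissible move may delete. The residues are the corresponding factors in (1).

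The only other factor of this term that involves $x^l$ is $1/(x^{l+1}-x^l)$, present when $l+1<i$. Where $d_l\ne0$, the variable $x^l$ circles a point of $t^l$ or a root of colour greater than $l$. The circle of $x^{l+1}$ about that point, if there is one, is larger. So this factor contributes no pole.

Next integrate $x^r,\dots,x^i$, in this order. The $l$-th factor now equals
$$
-\frac{a_l(x)\,f(W^l\cup z,x)}{h(x^{l+1},x)\,f(W'^{\,l+1},x)}.
$$
Since $-f(w,x)$ has residue $1$ at $x=w$, we again obtain the factors in (1). Where $a_l\ne0$, the variable $x^l$ circles a point of $t^l$ or a root of colour less than $l$. The circle of $x^{l-1}$ about that point, if there is one, is larger, so there are no further poles.

Thus the $j$-th group of integrations sums over the allowed $z_j$-moves with weight $\omega_j$. By Step 2, the whole integral is the right side of (6). This proves Theorem 1. ∎

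## 5. Proof of Theorem 2

Taking $n_l=0$ for $l\ge3$ reduces everything to $N=3$. We will extract the $n\times n$ permanent from scalar products with $O(n^3)$ roots.

### 5.1 Allowed operations

All families below have the form $P/Q$. Here $P$ is a polynomial over $\mathbb Q$ with polynomially bounded degree and number of variables. The denominator $Q$ is a product of affine-linear forms that can be listed in polynomial time. By (2) and (F7), $\mathcal S$ and $Z$ are of this form.

We treat parts 1 and 2 together. Call a family *easy* in one of the following two senses, fixed throughout.

- **(A)** It has arithmetic circuits of polynomial size over $\mathbb C$.
- **(B)** It can be evaluated in polynomial time, using a fixed oracle, at all rational points outside a set of hyperplanes that can be listed in polynomial time.

The permanent is VNP-complete and #P-hard [V]. So it suffices to show that if $\mathcal S$ or $Z$ is easy, then the permanent is easy. In (B), the oracle is the one that evaluates $\mathcal S$ or $Z$.

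**Lemma 4.** *If $P/Q$ is easy, then $P$ can be evaluated efficiently at every point, and the following are easy:*

1. *its product or quotient with a listable product of affine forms;*
2. *$P$ composed with an easy polynomial map, and any coefficient of the result in one variable;*
3. *any existing limit $\lim\eta^eP/Q$, as $\eta\to0$ or $\eta\to\infty$, after an explicit affine substitution that involves $\eta$ and does not annihilate $Q$.*

*Proof.* Item 1 is clear, so $P$ is easy. In sense (A), Strassen's theorem [St] removes the divisions from a circuit for a polynomial of polynomially bounded degree, at polynomial cost.

In sense (B), restrict $P$ to a line through the given point that is parallel to none of the excluded hyperplanes. Some direction $(1,c,c^2,\dots)$ with a polynomially bounded integer $c$ will do. Then interpolate from points of the line that avoid the hyperplanes.

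Substitution is therefore allowed, and coefficients in one variable are found by interpolation. This gives item 2. In item 3, the lowest or highest coefficient of $Q$ in $\eta$ is again a product of affine forms. The limit is a known coefficient of $P$ divided by that product. ∎

We use Lemma 4 only a bounded number of times, so the total cost stays polynomial. Since $Z=\mathcal S|_{\alpha=0}$, we may assume that $Z$ is easy.

### 5.2 Two limits of Izergin's determinant

Put $E_e=\{\Lambda,2\Lambda,\dots,e\Lambda\}$ and
$$
G(y|x)=\sum_{J\subset y}(-1)^{|y\setminus J|}f(J,x)\,f(y\setminus J,J).
$$
This is the partial domain wall partition function. The next lemma is standard (cf. [FW]).

**Lemma 5.**

(a) *As $\varepsilon\to0$, both $\varepsilon^{|\xi|}K(y\cup\xi\,|\,x\cup(\xi-\varepsilon))$ and $\varepsilon^{|\xi|}K(y\cup(\xi+\varepsilon)\,|\,x\cup\xi)$ tend to*
$$
f(y,\xi)\,f(\xi,x)\,K(y|x)\prod_{i\ne j}f(\xi_i,\xi_j).
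$$
*If fewer than $|\xi|$ pairs of arguments collide, the pole has lower order.*

(b) *If $|x|=|y|+e$, then $\Lambda^eK(y\cup E_e|x)\to G(y|x)$ as $\Lambda\to\infty$. In particular, for $|x|=e$, both $\Lambda^eK(E_e|x)$ and $\Lambda^eK(x|-E_e)$ tend to $1$.*

*Proof.* In (a), each colliding pair makes exactly one matrix entry singular, with leading term $1/\varepsilon$. The formula then follows from the prefactor of $K$.

For (b), write each matrix entry as $\frac1{y_i-x_j}-\frac1{y_i+1-x_j}$. Expanding by rows and using Cauchy's determinant gives $K=G$ when $|y|=|x|$. In general, pairing the terms with $y_0\in J$ and $y_0\notin J$ gives
$$
\lim_{y_0\to\infty}y_0\,G(y\cup y_0|x)=(|x|-|y|)\,G(y|x).
$$
So sending $e$ variables to infinity one at a time produces the factor $e!$.

The product $K(y|x)\prod_{i,j}(y_i-x_j)$ is a polynomial of degree less than $|x|$ in each $y_i$. Hence the limit may also be taken simultaneously. The product of the elements of $E_e$ is $e!\,\Lambda^e$, which proves the first claim. For the last claim use $K(x|y)=K(-y|-x)$. ∎

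### 5.3 The reduction

**Step 1.** *For $|u|=|y|\le|x|$, the following family is easy:*
$$
F_1(u,y|x)=\sum_{I\subset x,\ |I|=|u|}K(u|I)\,K(y|I)\,f(I,x\setminus I).
$$

In (F7) put $t^1=x$, $t^2=y$, $s^2=u+1$ and $s^1=(s^2-\varepsilon)\cup(-E_e)$, where $e=|x|-|u|$. Multiply by $\varepsilon^{|u|}$ and let $\varepsilon\to0$. By Lemma 5(a), only terms with $s^2\subset w\setminus I$ survive, so $I\subset x$.

The limit produces the factor $f(x\setminus I,s^2)$, and $f(I,w\setminus I)$ contains the factor $f(I,s^2)$. Their product does not depend on $I$. After removing all explicit factors independent of $I$, we are left with
$$
\sum_I K(u|I)\,K(y|I)\,K(x\setminus I|-E_e)\,f(I,x\setminus I).
$$
Lemma 5(b) now gives $F_1$.

**Step 2.** *For $e\le|X|$ and $|y|\le e+|\xi|$, the following family is easy:*
$$
F_2(y|X,\xi)=\sum_{I\subset X,\ |I|=e}G(y|I\cup\xi)\,f(I,X\setminus I).
$$

In $F_1$ put $x=X\cup\xi$ and $u=(\xi+\varepsilon)\cup E_e$. The pole of order $|\xi|$ in $\varepsilon$ selects the subsets of the form $I\cup\xi$ with $I\subset X$. Lemma 5(a) produces $f(\xi,I)$, and $f(I\cup\xi,X\setminus I)$ contains $f(\xi,X\setminus I)$. Again their product does not depend on $I$.

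The remaining factor $K(E_e|I)$ is removed by letting $\Lambda\to\infty$. Finally, send the surplus variables $y$ to infinity by Lemma 5(b).

**Step 3.** Let $1\le m\le L=|X|$. Put
$$
\Delta(q)=\prod_{b<b'}(q_{b'}-q_b),\qquad \theta(v)=\prod_{b=1}^m\big((b-1)L+1-v\big).
$$
*For an $m\times L$ matrix $U$ of indeterminates, with columns indexed by $X$, the following polynomial is easy:*
$$
F_3(X,U)=\sum_{q\in X^m}\Delta(q)\,\theta(q)\prod_{b=1}^m\Bigg(U_{b,q_b}\prod_{x\in X\setminus q}(q_b-x-1)\Bigg). \tag{7}
$$

This is the step at which an arbitrary matrix enters. Split $\mathcal N=\{1,\dots,mL\}$ into the blocks $\mathcal N_b=\{(b-1)L+1,\dots,bL\}$. In $F_2$, take $e=L-m$ and $|\xi|=mL$. Let $y$ be $\mathcal N$ with the multiples of $L$ removed.

The factor $f(y\setminus J,J)$ vanishes if some $v\in y\setminus J$ has $v+1\in J$. So the contributing sets are
$$
J=\bigcup_b\{v\in\mathcal N_b:v<q_b\},\qquad q\in\mathcal N_1\times\dots\times\mathcal N_m.
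$$
For these sets the product $f(J,v)$ telescopes to $\prod_b(q_b-v)/\theta(v)$.

Adding $1$ to the elements of $y\setminus J$ turns $y$ into $\mathcal N\setminus q$ and preserves the order. Put $\Pi(k)=\prod_{k'\in\mathcal N\setminus k}(k-k')$. Then
$$
f(y\setminus J,J)=\frac{\Delta(\mathcal N\setminus q)}{\Delta(y)}=\frac{\Delta(\mathcal N)}{\Delta(y)}\,\frac{\Delta(q)}{\prod_b|\Pi(q_b)|}.
$$
Moreover $|y\setminus J|=\sum_b(bL-q_b)$, and $\Pi(q_b)$ has sign $(-1)^{mL-q_b}$. Hence, for an explicit constant $C=\pm\Delta(\mathcal N)/\Delta(y)$,
$$
\theta(X)\theta(\xi)\,F_2=C\sum_{q\in\prod_b\mathcal N_b}\Psi(q)\prod_{b=1}^m\frac{\prod_{v\in\xi}(q_b-v)}{\Pi(q_b)}, \tag{8}
$$
where
$$
\Psi(q)=\Delta(q)\sum_{I\subset X,\ |I|=L-m}\theta(X\setminus I)\,f(I,X\setminus I)\prod_{b=1}^m\prod_{x\in I}(q_b-x).
$$

The right side of (8) is polynomial in $\xi$. Substitute $\xi=\{k-\varepsilon\mu_k:k\in\mathcal N\}$, with new variables $\mu_k$. Then
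$$
\prod_{v\in\xi}(q_b-v)=\varepsilon\,\mu_{q_b}\Pi(q_b)+O(\varepsilon^2).
$$
Taking the coefficient of $\varepsilon^m$ shows that
$$
\sum_{q\in\prod_b\mathcal N_b}\Psi(q)\prod_b\mu_{q_b} \tag{9}
$$
is easy.

In each $q_b$, the function $\Psi$ is a polynomial of degree at most $(m-1)+(L-m)=L-1$. It is therefore determined by its values on the $L$ nodes $\mathcal N_b$. For $k\in\mathcal N_b$, let $\ell_k$ be the Lagrange basis polynomial for these nodes, and substitute
$$
\mu_k=\sum_{x\in X}U_{b,x}\,\ell_k(x).
$$
By Lagrange interpolation, (9) becomes $\sum_{q\in X^m}\Psi(q)\prod_bU_{b,q_b}$.

For $q\in X^m$, the value $\Psi(q)$ vanishes unless the $q_b$ are distinct. If they are distinct, only $I=X\setminus q$ contributes. Since $f(x,q_b)(q_b-x)=q_b-x-1$, the sum is exactly (7).

**Step 4.** *The permanent is easy.*

Let $A$ be an $n\times n$ matrix. Take $m=3n$, $L=3n^2$ and
$$
X=\{x_{ij\kappa}=i\Lambda+4j+\kappa:\ 1\le i,j\le n,\ \kappa=0,1,2\}.
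$$
The rows of $U$ form three consecutive blocks of $n$ rows.

- Row $(0,i)$ has the entry $A_{ij}$ in column $x_{ij0}$, for each $j$.
- For $\kappa=1,2$, row $(\kappa,j)$ has the entry $1$ in column $x_{ij\kappa}$, for each $i$.

All other entries are zero.

Consider a nonzero term of (7). If $q$ contains $x_{ij\kappa}$ with $\kappa\ge1$, it must also contain $x_{i,j,\kappa-1}$. Otherwise one of the factors $q_b-x-1$ vanishes.

The rows $(0,i)$ choose points $x_{i\sigma(i)0}$ for some map $\sigma$. Row $(1,j)$ must then choose $x_{ij1}$ with $\sigma(i)=j$. So $\sigma$ is surjective, and hence a permutation. Row $(2,j)$ must choose $x_{ij2}$ with the same $i$. The terms are thus indexed by $\sigma\in S_n$, and
$$
\prod_bU_{b,q_b}=\prod_iA_{i\sigma(i)}.
$$

Sort each of the last two blocks of $q$ by the index $i$. This multiplies $\Delta(q)$ by $(\operatorname{sgn}\sigma)^2=1$. Now examine the linear factors of
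$$
\Delta(q)\,\theta(q)\prod_b\prod_{x\in X\setminus q}(q_b-x-1)
$$
as functions of $\Lambda$.

For each $i$, exactly three points of $q$ and $3n-3$ points of $X\setminus q$ have first index $i$. So the nonzero slopes of these factors, counted with multiplicity, do not depend on $\sigma$. The factors of slope zero have product $2^n\prod_i\gamma_{\sigma(i)}=2^n\prod_j\gamma_j$, where
$$
\gamma_j=\prod_{j'\ne j}\ \prod_{\kappa,\kappa'=0}^2\big(4(j-j')+\kappa-\kappa'-1\big).
$$
Each $\gamma_j$ is nonzero, because $|\kappa-\kappa'-1|\le3$. Therefore
$$
F_3(X,U)=C_n\operatorname{per}(A)\,\Lambda^{\delta_n}+\text{lower powers of }\Lambda .
$$
The constant $C_n\ne0$ and the exponent $\delta_n$ can be read off in polynomial time from the term $\sigma=\mathrm{id}$. Extracting this coefficient computes $\operatorname{per}(A)$. This proves parts 1 and 2.

### 5.4 The converse

Let $N=3$. Substitute (F7) into (2) and replace every $K$ by $G$. This writes $\mathcal S$ as a sum over assignments of a bounded number of bits to each root, subject to equalities between cardinalities.

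Each summand is a product of factors attached to single roots and to pairs of roots. A single-root factor is a constant or a value of $\alpha$. A pair factor is a rational function of the difference of the two roots, with poles only at $0,\pm1$. It is selected by their bits from a fixed finite list.

Clear these denominators. The summand, including the indicator of the cardinality conditions, is then a polynomial in the bits and the variables, of polynomially bounded degree and circuit size. So the numerator of $\mathcal S$ lies in VNP by definition, and so does that of $Z=\mathcal S|_{\alpha=0}$. If $\mathrm{VP}=\mathrm{VNP}$, both functions have circuits of polynomial size. This proves part 3. ∎
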